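\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cores}{\operatorname{cores}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tilt}{\operatorname{\mathsf{tilt}}}
\newcommand{\Ttilt}{\operatorname{\mathsf{Ttilt}}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Tam}{\operatorname{Tam}}
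\newcommand{\F}{\mathcal F}
\newcommand{\DD}{\mathbb D}
\newcommand{\s}{\mathfrak s}
\newcommand{\h}{\mathfrak h}
\newcommand{\up}{\nearrow}

\begin{document}

\title{Algebras whose tilting modules are all characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every standardly stratified structure on a finite dimensional algebra has a characteristic tilting module.
In this paper, we characterize the algebras, over an arbitrary field, all of whose tilting modules arise in this way. This answers a question of Tsukamoto.
The criterion is given in terms of ladder systems, which consist of chains of embeddings into indecomposable projective modules.
For these algebras we construct all tilting modules, and show that they form a lattice obtained by gluing intervals of Tamari lattices.
As an application, we prove that a connected Iwanaga--Gorenstein algebra has this property if and only if it is the tensor product of a local self-injective algebra and a quadratic linear Nakayama algebra.
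\end{abstract}

\maketitle

\section{Introduction}

Ringel \cite{R} attached to each quasi-hereditary algebra a characteristic tilting module, and his construction carries over to standardly stratified algebras \cite{AHLU}.
An algebra with $n$ simple modules has at most $n!$ standardly stratified structures, whereas it often has infinitely many tilting modules.
It is therefore natural to ask how much of tilting theory is accounted for by stratifications.

Tsukamoto \cite{T} proved that a tilting module is characteristic precisely when it is \emph{triangular}, that is, when its matrix of composition multiplicities can be made triangular.
The quasi-hereditary case over an algebraically closed field is due to Adachi, Chan, Kimura and Tsukamoto \cite{ACKT}.
Write $\tilt A$ for the poset of basic tilting $A$-modules, of arbitrary finite projective dimension, and $\Ttilt A$ for the subposet of triangular ones.
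The paper \cite{T} ends with the following problem.

\begin{question}[{\cite[Question~6.14]{T}}]\label{q}
Which basic finite dimensional algebras $A$ satisfy $\tilt A=\Ttilt A$?
\end{question}

The equality holds for the linearly oriented path algebra $k\vec{\mathbb A}_n$ \cite{FKR}, whose tilting modules form the Tamari lattice.
Among connected quasi-hereditary algebras over an algebraically closed field, it holds exactly for the \emph{quadratic linear Nakayama algebras}, the quotients of $k\vec{\mathbb A}_n$ by paths of length two \cite[Theorem~4.1]{ACKT}.
It also holds for $k[x]/(x^m)\otimes_kk\vec{\mathbb A}_n$ \cite[Corollary~6.12]{T}.
All these algebras are Iwanaga--Gorenstein, so the injective cogenerator is the smallest tilting module.
In general no such module is available in advance, and the algebra can be far from a Nakayama algebra.

In this paper, we answer Question~\ref{q} without any assumption on the algebra or the field.
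A \emph{ladder} is a sequence of embeddings of one cyclic module into indecomposable projective modules, each of which is an approximation.
A \emph{ladder system} $\s$ is a compatible choice of one ladder for every vertex (Definition~\ref{def:system}).
It determines a module $T_\s$ whose indecomposable summands have the form $e_mA$ or $e_mA/e_mAe_cA$.

\begin{theorem}[Theorem~\ref{thm:main} and Corollary~\ref{cor:tamari}]\label{A}
Let $A$ be a basic finite dimensional algebra over a field, with $n$ simple modules.
Then $\tilt A=\Ttilt A$ if and only if the quiver of $A$ has no oriented cycle through two different vertices and $A$ has a ladder system $\h$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T_\s$ is triangular for every subsystem $\s$ of $\h$.
\item No indecomposable summand of $T_\h$ is cogenerated by the others.
\end{enumerate}
In this case, $\s\mapsto T_\s$ is an anti-isomorphism from the poset of subsystems of $\h$ to $\tilt A$.
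Moreover, $\tilt A$ is a lattice which embeds as a poset into a product of Tamari lattices, and $|\tilt A|$ is at most the Catalan number $\Cat_n$.
\end{theorem}

Condition (a) involves only the supports of the cyclic modules above, and it is automatic unless $\h$ has nodal vertices, which correspond to zero relations (Proposition~\ref{prop:auto}).
Condition (b) concerns one explicit module.
Thus Theorem~\ref{A} is a finite criterion together with a description of all tilting modules, and not a list of algebras.
The class is large: every principal order ideal of a Tamari lattice occurs as the poset of subsystems (Example~\ref{ex}).
For Iwanaga--Gorenstein algebras, we do obtain a list.

\begin{theorem}[Theorem~\ref{thm:gor}]\label{B}
A connected basic Iwanaga--Gorenstein $k$-algebra $A$ satisfies $\tilt A=\Ttilt A$ if and only if $A\cong R\otimes_kN$ for a local self-injective algebra $R$ and a quadratic linear Nakayama algebra $N$.
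\end{theorem}

Theorem~\ref{B} contains the three results recalled above.
Our proofs rely on the support criterion of \cite{T} and on the mutation theory of Riedtmann--Schofield \cite{RS} and Happel--Unger \cite{HU}.
We first show that a mutation between triangular tilting modules exchanges exactly two labels (Proposition~\ref{prop:swap}).
Applying this to several small ladder systems, we then show that every mutation comes from lengthening a ladder.

\section{Preliminaries}

\subsection{Notation and convention}
Let $k$ be a field and $A$ a basic finite dimensional $k$-algebra. Modules are finitely generated right modules, and $\DD=\Hom_k(-,k)$.
Let $\{e_i\mid i\in\Lambda\}$ be a complete set of primitive orthogonal idempotents. We put
\[
P(i)=e_iA,\qquad R_i=e_iAe_i,\qquad K(m,b)=e_mAe_bA\subseteq P(m),
\]
and $\supp M=\{i\mid Me_i\ne0\}$.
We identify $\Hom_A(P(b),P(m))$ with $e_mAe_b$.
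A homomorphism $M\to M'$ is \emph{bijective at $b$} if $Me_b\to M'e_b$ is bijective.
We write $\F(\mathcal X)$ for the class of modules filtered by modules in $\mathcal X$.

We call $A$ \emph{directed} if the relations $b\le m$ for $e_mAe_b\ne0$ generate a partial order $\le$ on $\Lambda$.
Equivalently, its quiver has no oriented cycle through two different vertices.
The symbols $\le$ and $<$ between vertices always refer to this order.
If there is a nonzero homomorphism from a factor module of $P(b)$ to a factor module of $P(m)$, then $b\le m$.

\subsection{Mutation of tilting modules}
A module $T$ is \emph{tilting} if it has finite projective dimension, $\Ext^{>0}_A(T,T)=0$, and $A$ belongs to the class $\cores(\add T)$ of modules with a finite $\add T$-coresolution.
We write $T\ge T'$ if $\Ext_A^{>0}(T,T')=0$.
An indecomposable summand $X$ of a basic tilting module $T$ is \emph{mutable} if it is cogenerated by $T/X$.

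\begin{proposition}\label{prop:HU}
Let $T$ be a basic tilting module.
\begin{enumerate}
\item If $0\to X\to E\to C\to0$ is exact and $X\to E$ is a left $\add(T/X)$-approximation, then $(T/X)\oplus C$ is tilting. If the approximation is minimal, then $C$ is indecomposable, and $\mu_X(T)=(T/X)\oplus C$ satisfies $\mu_X(T)<T$.
\item If $T>T'$, then $\mu_X(T)\ge T'$ for some mutable summand $X$.
\item If $T$ has no mutable summand, then $\Ext_A^{>0}(M,T)=0$ for every module $M$ of finite projective dimension.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) and (2), see \cite{RS,HU} and \cite[Section~2]{AI}.
Statement (3) is also in \cite{HU}; we recall the argument.
By \cite[Section~5]{AR}, there is an exact sequence $0\to M\to Y\to Z\to0$ with $\Ext^{>0}_A(T,Y)=0$ and $Z\in\cores(\add T)$.
The module $Y$ has finite projective dimension, so its minimal $\add T$-resolution is finite.
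If $Y\notin\add T$, the last map of this resolution gives a radical monomorphism from an indecomposable summand $X$ of $T$ to a module in $\add T$.
Since the radical of the endomorphism ring of $X$ is nilpotent, iterating this map shows that $X$ is mutable.
Hence $Y\in\add T$, and the assertion follows.
\end{proof}

\subsection{Triangular tilting modules}
A decomposition $T=\bigoplus_{i\in\Lambda}T(i)$ into indecomposable modules is \emph{triangular} if the relations $j\preceq i$ for $j\in\supp T(i)$ generate a partial order $\preceq$.
We use the following results.

\begin{theorem}[{\cite[Theorems~2.11 and~4.2, Proposition~2.12, Lemma~5.4, Corollary~5.11]{T}}]\label{thm:T}
A basic tilting module $T$ is characteristic if and only if it has a triangular decomposition.
In this case, the standard modules are $\Delta_T(i)=T(i)e_iA\ne0$, and the following statements hold.
\begin{enumerate}
\item $T(i)/\Delta_T(i)$ is filtered by modules $\Delta_T(l)$ with $l\prec i$.
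\item $\F(\Delta_T)=\cores(\add T)$. In particular, $\Ext^{>0}_A(\F(\Delta_T),T)=0$.
\item For $T'\in\Ttilt A$, we have $T\ge T'$ if and only if $\F(\Delta_T)\subseteq\F(\Delta_{T'})$.
\item If $A$ is directed, then $T(i)e_i\cong R_i$ as right $R_i$-modules.
\end{enumerate}
Moreover, $A_A$ is triangular if and only if $A$ is directed.
\end{theorem}

Any labelling of the summands of $T\in\Ttilt A$ with $i\in\supp T(i)$ for all $i$ is the triangular one, since a permutation $\pi$ with $i\preceq\pi(i)$ for all $i$ is the identity.
By (1) and (2), $T(b)/\Delta_T(b)$ is cogenerated by the $T(l)$ with $l\prec b$, and every homomorphism $\Delta_T(b)\to T$ extends to $T(b)$. Hence
\begin{equation}\label{eq:mut}
\text{$T(b)$ is mutable if and only if $\Delta_T(b)$ is cogenerated by $T/T(b)$.}
\end{equation}

The following proposition describes mutations which preserve triangularity.

\begin{proposition}\label{prop:swap}
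Let $A$ be directed and $T\in\Ttilt A$. Assume that $T(b)$ is mutable and that $T'=\mu_{T(b)}(T)$ is triangular.
Then there are a vertex $j\ne b$ and a monomorphism $y\colon\Delta_T(b)\to\Delta_T(j)$ with the following properties.
\begin{enumerate}
\item The image of $y$ is $T(j)e_bA$.
\item Every homomorphism $\Delta_T(b)\to T(l)$ with $l\ne b$ factors through $y$.
\item If $l\in\supp T(j)\setminus\{b,j\}$, then $b\notin\supp T(l)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0\to T(b)\xrightarrow{f}E\to C\to0$ be the sequence defining $T'$, and let $\preceq$ and $\preceq'$ be the orders of $T$ and $T'$.
Let $j$ be the label of $C$ in $T'$.
Define a permutation $\pi$ by $\pi(j)=b$ and $T'(l)=T(\pi(l))$ for $l\ne j$.
Then $l\preceq\pi(l)$ for $l\neq j$.
Hence $\pi$ is the identity if $j=b$, and otherwise it is a single cycle $b\prec\pi(b)\prec\dots\prec j$.
If $l\in\supp E$ and $l\succ b$, then $l\notin\supp T(b)$, and so $l\in\supp C$. Thus
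\begin{equation}\label{eq:star}
l\in\supp E\text{ and }l\succ b\quad\Longrightarrow\quad l\preceq'j.
\end{equation}

Some summand $T(l)$ of $E$ has $b$ in its support, so $l\succ b$.
If $j=b$, this gives $b\prec'l\preceq'b$, which is impossible. Hence $j\succ b$.
Since $j\in\supp C$, some summand $T(l)$ of $E$ has $j$ in its support.
If $l\ne j$, then $l\succ j$ is fixed by $\pi$, and $j\prec'l$ contradicts \eqref{eq:star}.
Hence $T(j)$ is a summand of $E$.
Put $i=\pi^{-1}(j)$. Then $T'(i)=T(j)$, so $j\prec'i$ and $i\in\supp E$.
By \eqref{eq:star}, we have $i=b$.
Thus $T'(b)=T(j)$, $T'(j)=C$, and $T'(l)=T(l)$ for all other $l$. This implies (3).

Since $j\prec'b$, we have $Ce_b=0$, and $f$ is bijective at $b$.
By Theorem~\ref{thm:T}(4), $T(b)e_b$ and $T'(b)e_b$ have the same length.
Hence $E=T(j)\oplus E'$ with $E'e_b=0$, and $f$ induces an isomorphism $y\colon\Delta_T(b)\to T(j)e_bA$.

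We show $T(j)e_b\subseteq\Delta_T(j)$.
By (3), the only standard module in a filtration of $T(j)/\Delta_T(j)$ which can have $b$ in its support is $\Delta_T(b)$.
If it occurs, Theorem~\ref{thm:T}(2) gives a homomorphism $T(j)\to T(b)$ which is surjective at $b$.
The composite $T(b)\to T(j)\to T(b)$ is then bijective at $b$, hence invertible, a contradiction.
Finally, (2) follows by extending a homomorphism to $T(b)$ and factoring it through $f$.
\end{proof}

\section{Ladder systems}

Throughout this section, $A$ is directed.

\subsection{Definition and basic properties}

\begin{definition}
Let $L=P(b)/N$ with $Ne_b=0$.
A \emph{ladder} for $L$ is a sequence $(b_0=b,b_1,\dots,b_s)$ of distinct vertices such that the following conditions hold for $1\le t\le s$.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item There is a monomorphism $y_{b,b_t}\colon L\to P(b_t)$ with image $K(b_t,b)$.
\item Every homomorphism $L\to P(m)$ with $m\notin\{b_0,\dots,b_{t-1}\}$ factors through $y_{b,b_t}$.
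\end{enumerate}
The ladder is \emph{trivial} if $s=0$.
\end{definition}

Condition (L2) does not depend on the choice of $y_{b,b_t}$.
It shows that each of these embeddings factors through the preceding ones, so $b_0<b_1<\dots<b_s$.
It also shows that two ladders for $L$ agree as far as both are defined.

\begin{definition}\label{def:system}
Suppose that a ladder for a module $L_b$ is given for each vertex $b$.
Let $\tau(b)$ be its last term. We write $b\up m$, and say that $b$ \emph{climbs} $m$, if $m\neq b$ is one of its terms.
These data form a \emph{ladder system} $\s$ if the following conditions hold.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item If two distinct vertices climb $m$, then one of them climbs the other.
We write $c(m)$ for the largest vertex climbing $m$, if there is one.
\item Each vertex $b$ is of one of the following two types.
\begin{itemize}
\item \emph{Regular}: $L_b=P(b)$, and $c\up b\up m$ implies $c\up m$.
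\item \emph{Nodal}: $\tau(b)\ne b$, the vertex $c(b)$ exists, $\tau(c(b))=b$, $L_b=P(b)/K(b,c(b))$, and $\Hom_A(L_b,P(b))=0$.
\end{itemize}
\end{enumerate}
We read $K(m,c(b))$ as $0$ if $c(b)$ does not exist, and put
\[
\Delta(b)=P(b)/K(b,c(b)),\qquad
T(b)=\begin{cases}P(\tau(b))/K(\tau(b),c(b))&\text{if $b$ is regular,}\\ P(\tau(b))&\text{if $b$ is nodal.}\end{cases}
\]
We call $\s$ \emph{acyclic} if the decomposition $T_\s=\bigoplus_bT(b)$ is triangular.
\end{definition}

We add a subscript $\s$ when the system has to be specified.
If all ladders are trivial, then $T_\s=A$.

\begin{lemma}\label{lem:basic}
The following statements hold in a ladder system.
\begin{enumerate}
\item If $c<c'$ both climb $m$, then $c\up c'$, the vertex $c'$ is regular, and $K(m,c)\subseteq K(m,c')$. In particular, $c\up m$ implies $\Delta(m)e_c=0$.
\item If $b$ is regular and $c\up b$, then the ladder of $b$ is a consecutive part of that of $c$, and $y_{b,m}K(b,c)=K(m,c)$ whenever $b\up m$.
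\item $T(b)e_bA\cong\Delta(b)$. If $b\up m$, then $m\in\supp T(b)$. If $c(m)\up x$ and $x<m$, then $x\in\supp\Delta(m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (S1), we have $c\up c'$. Hence $y_{c,m}=u\,y_{c,c'}$ for some $u\colon P(c')\to P(m)$, which gives the inclusion and the last assertion.
If $c'$ were nodal, the image of $u$ would lie in $K(m,c')\cong\Delta(c')$, which vanishes at $c$. This contradicts $y_{c,m}\ne0$.

(2) Suppose that $b=b_0,\dots,b_{t-1}$ are consecutive in the ladder of $c$.
By (S2), $b_t$ is a later term, so the successor $a$ of $b_{t-1}$ satisfies $a\le b_t$.
The map $y_{c,a}$ factors through a nonzero map $P(b)\to P(a)$, which factors through $P(b_t)$ by (L2). Hence $a=b_t$.
The equality follows from $K(m,c)\subseteq K(m,b)=y_{b,m}P(b)$.

(3) The isomorphism follows from (L1) and (2).
For the other assertions, note that $e_{m'}Ae_x\ne0$ whenever $x\le m'$ are terms of one ladder, while $K(m',c)e_x=0$ if $c<x$.
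\end{proof}

A ladder system $\s$ is a \emph{subsystem} of $\h$, written $\s\subseteq\h$, if each of its ladders is an initial part of the corresponding ladder of $\h$.
A nontrivial ladder determines its module by (L1).
Therefore a family of initial parts of the ladders of $\h$ is a subsystem if and only if it satisfies the following conditions.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item If $b$ is regular in $\h$, then $c\up_\s b\up_\s m$ implies $c\up_\s m$.
\item If $b$ is nodal in $\h$ and $\tau_\s(b)\neq b$, then $c_\h(b)\up_\s b$.
\end{enumerate}
Here a vertex whose ladder becomes trivial is regarded as regular.

We use two kinds of subsystems of $\s$.
The subsystem $\s_{\le j}$ retains the relations $b\up m$ with $m\le j$.
For $c\up m$, the subsystem $\s[c,m]$ retains the ladder of $c$ up to $m$. If $c$ is nodal, it also retains the ladder of $c(c)$; if $c(c)$ is nodal, it also retains that of $c(c(c))$; and so on. All its other ladders are trivial.
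In $\s[c,m]$, we have $T(c)=P(m)$, and $T(x)=P(x)$ for every $x>c$ which $c$ does not climb.

The next lemma allows us to lift homomorphisms to projective modules.

\begin{lemma}\label{lem:lift}
Let $\s$ be acyclic and $b\ne l$.
Every homomorphism from $\Delta(b)$ to $\Delta(l)$ or $T(l)$ lifts to the projective cover of its target, except possibly when $c(b)$ and $c(l)$ exist, $c(b)=c(l)$ and $b<l$.
In particular, it lifts if $c(b)$ does not exist or $\tau(c(b))=b$.
\end{lemma}

\begin{proof}
We first prove the following claim by induction on $c$ with respect to $\le$.

\emph{Let $c\up a$ and $c'\up a'$, where $c'$ is not a term of the ladder of $c$ preceding $a$. Then every homomorphism $P(a)/K(a,c)\to P(a')/K(a',c')$ lifts to $P(a')$.}

Represent the homomorphism by $u\colon P(a)\to P(a')$, and let $z\colon L_c\to L_{c'}$ be its restriction to $K(a,c)$.
We show that $z$ lifts to $P(c')$.
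This is clear if $z=0$ or one of $c,c'$ is regular.
Otherwise $c\ne c'$ are nodal and $c\prec c'$.
Put $d=c(c)$ and $d'=c(c')$. Their ladders end at different vertices, so $d\ne d'$.
If $d\up d'$ and $d'<c$, then Lemma~\ref{lem:basic}(3) gives $d'\prec c\prec c'\prec d'$, which is impossible.
Thus the induction hypothesis applies to $z$.
By (L2), a lift of $z$ has the form $z'y_{c,a}$ with $z'\colon P(a)\to P(c')$.
Subtracting from $u$ the composite of $z'$ with $P(c')\to L_{c'}\to P(a')$, we obtain a representative which vanishes on $K(a,c)$. This proves the claim.

For the lemma, we may assume that the homomorphism is nonzero and that neither its source nor its target is projective.
Then $b\prec l\prec c(l)$.
By Lemma~\ref{lem:basic}(3), no vertex $x<b$ with $c(b)\up x$ satisfies $b\prec x$.
Hence the claim applies if $c(l)\ne c(b)$, and $b<l$ if $c(l)=c(b)$.
\end{proof}

\subsection{The tilting module of a ladder system}
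We show that lengthening a ladder corresponds to mutation.

\begin{lemma}\label{lem:move}
Let $\s\subseteq\s'$ be ladder systems such that $\s'$ is obtained by appending the whole ladder of a vertex $j$ to that of a vertex $b$.
Write $T=T_\s$ and $T'=T_{\s'}$.
Then $T'(b)=T(j)$ and $T'(l)=T(l)$ for $l\ne b,j$.
Moreover, there is an exact sequence
\begin{equation}\label{eq:ex}
0\to T(b)\to T(j)\oplus Q\to T'(j)\to0,
\end{equation}
where $Q=T(b)/T(b)e_bA$ belongs to $\add(T/T(b))$, the map $T(b)\to Q$ is the projection, and $T(b)\to T(j)$ restricts to an isomorphism $T(b)e_bA\to T(j)e_bA$.
\end{lemma}

\begin{proof}
Let $x\up_\s j$. If $x>b$, then $x$ is regular and $b\up_\s x$ by Lemma~\ref{lem:basic}(1), which gives the contradiction $b\up_\s j$.
Hence $x\up b$, and $b$ is regular in $\s'$.
Conversely, if $b$ is regular in $\s'$, then every vertex climbing $b$ climbs $j$.
Thus $c_\s(j)=c(b)$ if $b$ is regular in $\s'$, and $c_\s(j)$ does not exist otherwise.
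Also $c_{\s'}(j)=b$, so $j$ is regular by (T2), and $c(l)$ is unchanged for $l\ne j$.
This proves the first assertion, and shows $T'(j)=T(j)/T(j)e_bA$.

If $\tau_\s(b)=b$, then $T(b)=\Delta(b)$ and $Q=0$, and \eqref{eq:ex} follows from Lemma~\ref{lem:basic}(3) for $\s'$.
Suppose $m=\tau_\s(b)\ne b$.
A factorization of $y_{b,\tau(j)}$ through $y_{b,m}$ induces the required map $T(b)\to T(j)$.
Its pushout along $T(b)\to Q$ gives \eqref{eq:ex}.
Let $l$ be the smallest vertex with $l>b$ and $l\up_\s m$, and put $l=m$ if there is none.
In the first case, $l$ is regular by Lemma~\ref{lem:basic}(1).
In the second, it is regular because the ladder of $c(m)=b$ does not end at $m$ in $\s'$.
In both cases, (S2) gives $\tau(l)=m$ and $c(l)=b$. Hence $Q=P(m)/K(m,b)=T(l)$.
\end{proof}

\begin{proposition}\label{prop:tilt}
Let $\s'$ be a ladder system such that $T_\s$ is a triangular tilting module for every proper subsystem $\s$. Then $T_{\s'}$ is a basic tilting module.
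\end{proposition}

\begin{proof}
We may assume that some ladder is nontrivial. Choose $b$ maximal among the vertices with a nontrivial ladder.
Deleting the last term $j$ of its ladder gives a subsystem $\s$ to which Lemma~\ref{lem:move} applies. Put $T=T_\s$.
By Proposition~\ref{prop:HU}(1), it suffices to show that the first map in \eqref{eq:ex} is a left $\add(T/T(b))$-approximation.
For this, it suffices to factor every nonzero $g\colon\Delta(b)\to T(l)$ with $l\ne b$ through the embedding $\Delta(b)\to T(j)=\Delta_\s(j)$.

Let $L$ be the module of the ladder of $b$ in $\s'$, and put $m=\tau(l)$.
The composite $L\to\Delta(b)\to T(l)$ lifts to a nonzero map $u\colon L\to P(m)$, by projectivity or by Lemma~\ref{lem:lift}.

Suppose that $m$ is a term of the ladder of $b$ preceding $j$.
If $l=m$, then $T(l)=\Delta(m)$ vanishes at $b$, a contradiction.
Thus $l\up m$, and hence $l\up b$ by (S1) and the maximality of $b$.
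Moreover, $b$ is regular in $\s'$. This follows from Lemma~\ref{lem:basic}(1) if $m\ne b$, and from $u\ne0$ if $m=b$.
Therefore $l\up j$, contrary to $\tau(l)=m<j$.

By (L2), we conclude that $u$ factors through $y_{b,j}$.
The resulting map $P(j)\to T(l)$ vanishes on $K(j,c_\s(j))$, since this submodule is either $0$ or $y_{b,j}K(b,c(b))$.
Hence $g$ factors through $T(j)$.
\end{proof}

\section{A ladder criterion for $\tilt A=\Ttilt A$}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\tilt A=\Ttilt A$.
\item $A$ is directed and has a ladder system $\h$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item every subsystem of $\h$ is acyclic, and
\item no $T_\h(b)$ is cogenerated by $T_\h/T_\h(b)$.
\end{enumerate}
\end{enumerate}
In this case, $\h$ contains every ladder system, and $\s\mapsto T_\s$ is an anti-isomorphism from the poset of its subsystems to $\tilt A$.
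\end{theorem}

We first record when (a) can be omitted.

\begin{proposition}\label{prop:auto}
A ladder system without nodal vertices is acyclic.
\end{proposition}

\begin{proof}
Let $b\in\supp T(l)$ with $b\ne l$, and put $m=\tau(l)$.
If $m$ is not a term of the ladder of $b$, then $\tau(b)<m$ by (L2).
If it is a term, then (S1) gives $b\up l$ or $l\up b$.
The first case is impossible, since it gives $K(m,b)\subseteq K(m,c(l))$.
In the second case, (S2) gives $\tau(b)=m$, and $l<b$.
Thus either $\tau(b)<\tau(l)$, or $\tau(b)=\tau(l)$ and $b>l$. This excludes cycles.
\end{proof}

\subsection{Proof of sufficiency}
Let $\h$ satisfy (a) and (b).
By Proposition~\ref{prop:tilt} and induction, $T_\s$ is a triangular tilting module for every $\s\subseteq\h$.

\begin{proposition}\label{prop:closed}
Let $\s\subseteq\h$ and $T=T_\s$. If $T(b)$ is mutable, then $\mu_{T(b)}(T)=T_{\s'}$ for some $\s'$ with $\s\subseteq\s'\subseteq\h$.
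\end{proposition}

\begin{proof}
Symbols without subscript refer to $\s$.
The cokernel of the approximation of $T(b)$ has finite projective dimension.
By Proposition~\ref{prop:HU}(3), every homomorphism $T(b)\to T_\h$ therefore factors through $\add(T/T(b))$.

\emph{Step 1: if $b$ is nodal in $\h$, then $d=c_\h(b)$ climbs $b$ in $\s$.}
Suppose not. Then $T(b)=\Delta(b)$ by (T2).
If $c(b)$ exists, then $d$ is regular in $\h$ and $c(b)\le c_\h(d)$ by Lemma~\ref{lem:basic}(1).
In any case, there is an epimorphism $T(b)\to T_\h(d)$.
All summands have simple tops, so some composite $T(b)\to T(l)\to T_\h(d)$ with $l\ne b$ is surjective.
Then $\tau(l)=b$, and $T(b)\to T(l)$ is surjective.
This is impossible, since $l\up b$ gives $\Delta(b)e_l=0$.

\emph{Step 2: the ladder of $b$ is longer in $\h$.}
The map $\Delta(b)\twoheadrightarrow\Delta_\h(b)\subseteq T_\h(b)$ is bijective at $b$, and extends to $T(b)$ by Proposition~\ref{prop:HU}(3).
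Since $R_b$ is local, some composite
\[
T(b)\xrightarrow{\ g\ }T(l)\longrightarrow T_\h(b)\qquad(l\ne b)
\]
is bijective at $b$. Put $m=\tau(l)$. Then $b\le\tau(b)\le m\le\tau_\h(b)$.
Let $L$ be the module of the ladder of $b$ in $\h$.
The composite $L\to\Delta(b)\to T(l)$ lifts to $P(m)$, by projectivity or by Step~1 and Lemma~\ref{lem:lift}.
If $m$ were not a term of that ladder, (L2) would give $\tau_\h(b)<m$. Hence it is a term.
Consequently, $T(l)e_b=P(m)e_b\cong R_b$, and $g$ is bijective at $b$.

If $m=\tau(b)$, then $g$ is induced by an element of $R_m$ which is not nilpotent. So $g$ is surjective, and $l\prec b\prec l$, a contradiction.
Thus $\tau(b)$ has a successor $j\le m$ in the ladder of $b$ in $\h$.

\emph{Step 3: if $b$ is regular in $\h$, then every vertex climbing $b$ in $\s$ climbs $j$ in $\s$.}
By Lemma~\ref{lem:basic}(1) and (S2), it suffices to treat $c=c(b)$.
We have $c\up_\h m$ and $K(m,c)\subseteq K(m,b)$.
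Since $T(l)e_bA$ is a factor module of $\Delta(b)$, it follows that $T(l)e_c=0$.
Hence $T(l)=P(m)/K(m,c')$ for some $c'$ with $c\le c'$ and $c'\up m$.
Since $T(l)e_b\ne0$, Lemma~\ref{lem:basic}(1) for $\h$ gives $c'<b$ and $c'\up b$.
Thus $c'=c$. So $c$ climbs $m$, and hence $j$, in $\s$.

\emph{Step 4: construction of $\s'$.}
If $j$ is nodal in $\h$, then its ladder in $\s$ is trivial.
Otherwise $d=c_\h(j)$ would climb $j$ in $\s$, so $d>b$ would be regular with $b\up d$, and (T1) would give $b\up j$.
By Lemma~\ref{lem:basic}(2), appending the ladder of $j$ in $\s$ to that of $b$ therefore gives an initial part of the ladder of $b$ in $\h$.
The resulting family $\s'$ satisfies (T2) by Step~1.
It satisfies (T1) by Step~3 and by (T1) for $\s$.
Since $T_{\s'}$ is tilting, the first map in \eqref{eq:ex} is a left $\add(T/T(b))$-approximation. Hence $T_{\s'}=\mu_{T(b)}(T)$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}$\Rightarrow$\textup{(i)} and of the anti-isomorphism]
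The finite set $\{T_\s\mid\s\subseteq\h\}$ contains $A$ and is closed under mutation.
Given $T'\in\tilt A$, take a minimal member $T$ of this set with $T\ge T'$.
Then $T=T'$ by Proposition~\ref{prop:HU}(2). This proves (i).

The top of $T_\s(b)$ determines $\tau(b)$, so $\s\mapsto T_\s$ is injective.
If $T_\s\ge T_{\s'}$, then $\s\subseteq\s'$ by Propositions~\ref{prop:HU}(2) and~\ref{prop:closed}.
Conversely, let $\s\subseteq\s'$.
Consider a module $M$ which is $P(m)$ or $P(m)/K(m,c)$ with $c\up_{\s'}m$, and put $c'=c_{\s'}(m)$.
By Lemma~\ref{lem:basic}, the kernel of $M\twoheadrightarrow\Delta_{\s'}(m)$ is $0$, $L_{c'}$ or $P(c')/K(c',c)$.
Induction on $m$ gives $M\in\F(\Delta_{\s'})$.
Thus $\F(\Delta_\s)\subseteq\F(\Delta_{\s'})$, and $T_\s\ge T_{\s'}$ by Theorem~\ref{thm:T}(3).
\end{proof}

\subsection{Proof of necessity}
In this subsection, we assume $\tilt A=\Ttilt A$. Then $A$ is directed.
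By Proposition~\ref{prop:tilt} and induction, every ladder system $\s$ is acyclic and $T_\s$ is tilting.
Its standard modules are the $\Delta(b)$ by Lemma~\ref{lem:basic}(3).
Hence Proposition~\ref{prop:swap} applies to every mutable summand $T_\s(b)$.
We call a pair $(j,y)$ given there an \emph{exchange pair} of $b$ in $\s$.
Since $\Delta(j)e_b\ne0$, we have $j>b$, and $b$ does not climb $j$.

\begin{lemma}\label{lem:inner}
Let $b$ be regular in $\s$, and suppose that $c=c(b)$ exists and that $\tau(b)$ has a successor $j$ in the ladder of $c$.
If $T(b)$ is mutable, then $c(j)=c$, the module $\Delta(b)$ embeds into $\Delta(j)$, and appending $j$ to the ladder of $b$ gives a ladder for $P(b)$.
\end{lemma}

\begin{proof}
A vertex $x>c$ climbing $j$ would be a regular term of the ladder of $c$ preceding $j$.
By Lemma~\ref{lem:basic}(2), it would climb $b$ if $x<b$, and it would force $b\up j$ otherwise. Hence $c(j)=c$.
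Choose $u\in e_jAe_b$ with $u\,y_{c,b}=y_{c,j}$.
Since $K(j,c)e_b=0$, it induces a nonzero map $\bar u\colon\Delta(b)\to\Delta(j)$.

Let $\s^\circ$ be the subsystem consisting of $\s[c,j]$ and the ladder of $b$, and put $T^\circ=T_{\s^\circ}$.
Then $\Delta^\circ(b)=\Delta(b)$ and $T^\circ(j)=\Delta(j)$.
For every $m>b$ which $b$ does not climb, $P(m)$ is a summand of $T^\circ/T^\circ(b)$: it is $T^\circ(c)$ if $m=j$, and $T^\circ(m)$ otherwise.

We show that $T^\circ(b)$ is mutable.
Let $(j_0,y)$ be an exchange pair of $b$ in $\s$.
If $y$ lifts to $P(j_0)$ or $j_0=j$, then we are done by \eqref{eq:mut}.
Otherwise, Lemma~\ref{lem:lift} shows that $c(j_0)=c$, so $j_0$ comes after $j$ in the ladder of $c$.
Then $j$ is regular.
The map $\Delta(b)\to\Delta(j)\subseteq T(j)$ factors through $\Delta(j_0)$, so $j_0\le\tau(j)$.
This gives $j\up j_0$, contrary to $c(j_0)=c$.

Let $(j^\circ,y^\circ)$ be an exchange pair of $b$ in $\s^\circ$. Then $\bar u$ factors through $y^\circ$.
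If $y^\circ$ lifted to $P(j^\circ)$, then $u$ would vanish on $K(b,c)$, because $K(j,c)e_b=0$. This is false.
Hence $c^\circ(j^\circ)=c$ by Lemma~\ref{lem:lift}, and so $j^\circ=j$.
Regarding $y^\circ$ as an element of $e_jAe_b$, we have $u=ry^\circ$ with $r\in R_j$.
Thus $y_{c,j}\in r\,y_{c,j}R_c$, so $r$ is not nilpotent and hence is a unit.
We may therefore take $y^\circ=\bar u$.

Now $\bar u$ is injective with image $\Delta(j)e_bA$, and $u$ maps $K(b,c)$ isomorphically onto $K(j,c)$. This proves (L1).
For (L2), let $g\colon P(b)\to P(m)$ be nonzero, where $m$ is not a term of the ladder of $b$.
Then $m>b$, and (L2) for $c$ gives $g\,y_{c,b}=v\,y_{c,j}$ for some $v$.
Hence $g-vu$ induces a map $\Delta(b)\to P(m)$, which factors through $\bar u$ by Proposition~\ref{prop:swap}(2).
\end{proof}

\begin{lemma}\label{lem:noemb}
Let $c\up b$ in a ladder system $\s$. Suppose that $P(b)$ has a nontrivial ladder, or that $\tau(c)\ne b$.
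Then $M=P(b)/K(b,c)$ does not embed into any $P(p)$.
\end{lemma}

\begin{proof}
Suppose $M\subseteq P(p)$. Every map $M\to P(b)$ is induced by an element of $\rad R_b$, so $p>b$.
If $b$ has a successor $j$ in the ladder of $c$, then $T(b)=M$ is mutable in $\s[c,j]$, and $(b,j)$ is a ladder for $P(b)$ by Lemma~\ref{lem:inner}.
Thus in both cases there is a ladder $(b,b_1)$ for $P(b)$.

In $\s[c,b]$, we have $T(b)=M$ and $T(x)=P(x)$ for $x>b$. So $b$ has an exchange pair $(j_0,y)$ there, and $K(j_0,b)\cong M$.
Hence $j_0\ne b_1$, and (L2) gives $b_1\in\supp T(j_0)$.
Since $b\in\supp T(b_1)$, this contradicts Proposition~\ref{prop:swap}(3).
\end{proof}

\begin{proposition}\label{prop:extend}
If $T_\s$ has a mutable summand $T(b)$, then $\s$ is a proper subsystem of a ladder system.
\end{proposition}

\begin{proof}
We first find a factor module $L$ of $P(b)$ and a regular vertex $j$ such that appending the whole ladder of $j$ to that of $b$ gives a ladder for $L$.
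It suffices to do this for the single vertex $j$, and then to check (L1) for each $x$ with $j\up x$.
Indeed, $y_{j,x}y_{b,j}$ is then injective, and (L2) follows by factoring twice.

\emph{Case 1: $b$ is regular, $c(b)$ exists, and $\tau(c(b))\ne\tau(b)$.}
Put $L=P(b)$ and take $j$ as in Lemma~\ref{lem:inner}.
If $j$ were nodal, then $\Delta(b)\subseteq L_j$ would embed into an indecomposable projective module, contrary to Lemma~\ref{lem:noemb}.
So $j$ is regular.
For $j\up x$, every map $P(b)\to P(x)$ factors through $P(j)$. Hence $K(x,b)=y_{j,x}K(j,b)$, which is (L1).
Since $c(j)=c(b)$, Lemma~\ref{lem:basic}(1) and (S2) show that $b$ and $j$ are climbed by the same vertices.

\emph{Case 2: all other cases.}
Put $L=\Delta(b)$, and let $(j_0,y_0)$ be an exchange pair of $b$ in $\s$.
If $c(b)$ exists, every later term of its ladder than $b$ is climbed by $b$, and so differs from $j_0$.
Thus $y_0$ lifts to an embedding $L\to P(j_0)$ by Lemma~\ref{lem:lift}.
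By Lemma~\ref{lem:noemb}, if $b$ is regular and $c(b)$ exists, then $\tau(b)=b$.
Consequently, the ladder of $b$ is a ladder for $L$, and $\tau(c(b))=b$ whenever $c(b)$ exists.

Let $\s^\circ$ consist of the ladder of $b$ and, if $c(b)$ exists, of $\s[c(b),b]$.
In $\s^\circ$, we have $T(m)=P(m)$ for all $m>b$ which $b$ does not climb, and $T(c(b))=P(b)$.
So $b$ has an exchange pair $(j,y)$ in $\s^\circ$, with $y\colon L\to P(j)$.
By Proposition~\ref{prop:swap}, appending $j$ gives a ladder for $L$.
If $c(b)$ exists, every map $L\to P(b)$ factors through $P(j)$, and hence $\Hom_A(L,P(b))=0$.

Let $(j_1,y_1)$ be an exchange pair of $b$ in any subsystem of $\s$ containing $\s^\circ$.
By Lemma~\ref{lem:lift} and (L2), we have
\begin{equation}\label{eq:fac}
y_1\text{ lifts to }vy\colon L\to P(j_1)\text{ for some }v\colon P(j)\to P(j_1).
\end{equation}
In particular, $j\in\supp\Delta(j_1)$ in that subsystem.

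We claim that no vertex climbs $j$ in $\s$.
Otherwise, let $x$ be the smallest one.
The subsystem $\s_{\le j}$ contains $\s^\circ$, and in it $T(x)=P(j)$.
So $b$ has an exchange pair $(j_1,y_1)$ there, and $y=wy_1$ for some $w\colon\Delta(j_1)\to P(j)$.
With \eqref{eq:fac}, this gives $j_1=j$.
Since $\Delta(j)\ne P(j)$, the map $w$ is induced by an element of $\rad R_j$. Then $y=wvy$ forces $y=0$, a contradiction.
In particular, $j$ is regular.

For $j\up x$, add to $\s^\circ$ the ladder of $j$ up to $x$.
In this subsystem, $T(j)=P(x)$ contains $L$, so $b$ has an exchange pair $(j_1,y_1)$.
We have $j\in\supp T(j_1)$ and $b\in\supp T(j)$, so $j_1=j$ by Proposition~\ref{prop:swap}(3).
Hence $K(x,b)\cong L$, which is (L1).

\emph{Conclusion.}
In both cases, there is no nodal vertex $x$ with $c(x)=b$.
Indeed, the lengthened ladder of $b$, together with $\s[c(b),b]$ if $L\ne P(b)$, forms a ladder system in which $b$ climbs beyond $x$.
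Since $P(x)/K(x,b)=L_x$ embeds into an indecomposable projective module, this would contradict Lemma~\ref{lem:noemb}.

Let $\s'$ be obtained from $\s$ by lengthening the ladder of $b$ in this way. We check the axioms.
Let $b'$ climb a term of the ladder of $j$ in $\s$. Then $b'=j$, $j\up b'$ or $b'\up j$.
In the first two cases $b\up_{\s'}b'$. The third occurs only in Case~1, where it gives $b'\up b$. This proves (S1).

The vertex $b$ is nodal in $\s'$ if $L\ne P(b)$.
Otherwise it is regular, since every vertex climbing $b$ climbs the regular vertex $j$.
A regular term of the ladder of $j$ has its ladder inside that of $j$, so it remains regular, as do the other regular vertices $x\ne b$.
For a nodal vertex $x\neq b$, neither $c(x)$ nor its ladder has changed. This proves (S2).
\end{proof}

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(ii)}]
A maximal ladder system $\h$ satisfies (a), and it satisfies (b) by Proposition~\ref{prop:extend}.
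It remains to see that any $\h$ as in (ii) contains every ladder system $\s$.
We have $T_\s=T_{\s'}$ for some $\s'\subseteq\h$, with the same labelling.
Hence corresponding ladders of $\s$ and $\s'$ have the same last term. If they are nontrivial, they have the same module by (L1), and so they coincide.
\end{proof}

\section{Tamari lattices and Iwanaga--Gorenstein algebras}

\subsection{The lattice of tilting modules}
We identify the Tamari lattice $\Tam_{s+1}$ with the set of functions $t$ on $\{0,\dots,s\}$ such that $i\le t(i)\le s$ and $i<i'\le t(i)$ implies $t(i')\le t(i)$, ordered pointwise \cite{HT}.
It is self-dual and has $\Cat_{s+1}$ elements.

Call a vertex with a nontrivial ladder a \emph{root} if it is nodal or no vertex climbs it.
If $m$ is climbed at all, then exactly one root climbs $m$, namely the smallest vertex climbing it. This follows from (S2) and Lemma~\ref{lem:basic}(1).

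\begin{corollary}\label{cor:tamari}
Suppose $\tilt A=\Ttilt A$, and let $n_1,\dots,n_r$ be the numbers of terms in the ladders of the roots of $\h$.
\begin{enumerate}
\item $\tilt A$ is a lattice. It is anti-isomorphic to the subposet of $\prod_i\Tam_{n_i}$ consisting of the tuples which lie below the tuple of $\h$ and satisfy \textup{(T2)}.
\item If $\h$ has no nodal vertices, then $\tilt A$ is a product of intervals of Tamari lattices.
\item $|\tilt A|\le\Cat_n$, where $n=|\Lambda|$.
\end{enumerate}
\end{corollary}

\begin{proof}
Conditions (T1) and (T2) are preserved by intersections, so the subsystems of $\h$ form a lattice.
By Lemma~\ref{lem:basic}(2), every nontrivial ladder is a consecutive part of the ladder $(b_0,\dots,b_s)$ of a root.
For a subsystem $\s$, define $t$ by $\tau_\s(b_i)=b_{t(i)}$, except that $t(i)=i$ if $i\ge1$ and $b_i$ is nodal in $\h$.
Condition (T1) says exactly that each such $t$ lies in $\Tam_{s+1}$. This proves (1) and (2).
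A minimal vertex is not climbed, so $\sum_i(n_i-1)\le n-1$.
Now (3) follows from $\Cat_a\Cat_b\le\Cat_{a+b-1}$, which holds because the Catalan numbers are log-convex.
\end{proof}

The following example shows that every principal order ideal of a Tamari lattice occurs.

\begin{example}\label{ex}
Let $t\in\Tam_{s+1}$. Take the quiver $s\to\dots\to1\to0$, and attach to each vertex $b$ an arrow $z_b\colon b\to b^*$ to a new vertex with a loop $\epsilon_b$.
Let $A$ be given by the relations $\epsilon_b^2=0$, $z_b\epsilon_b=0$ and, if $t(b)<s$, $p_bz_b=0$, where $p_b$ is the path from $t(b)+1$ to $b$.
Then $(b,b+1,\dots,t(b))$ is a ladder for $P(b)$.
With trivial ladders at the vertices $b^*$, these form a ladder system $\h$ without nodal vertices, so (a) holds.

Every map from $P(b^*)$ to another summand of $T_\h$ kills $\epsilon_b$.
Let $g\colon\Delta(b)\to T(l)$ with $l\neq b$.
If $\tau(l)>t(b)$, then $g$ kills $z_b$.
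Otherwise $g=0$: if $b\in\supp T(l)$, then $l\up b$, and no nonzero element of $T(l)e_b$ annihilates $K(b,c(b))$.
By \eqref{eq:mut}, condition (b) holds.
Thus $\tilt A=\Ttilt A$ is anti-isomorphic to $\{t'\in\Tam_{s+1}\mid t'\le t\}$.
\end{example}

\subsection{Iwanaga--Gorenstein algebras}
Recall that over an Iwanaga--Gorenstein algebra, $\DD A$ is tilting, and tilting and cotilting modules coincide (see \cite{AR}).
Hence $\DD$ gives a bijection $\tilt A\to\tilt A^{\mathrm{op}}$ which preserves supports.

\begin{theorem}\label{thm:gor}
Let $A$ be connected and Iwanaga--Gorenstein.
Then $\tilt A=\Ttilt A$ if and only if $A\cong R\otimes_kN$, where $R$ is a local self-injective algebra and $N$ is a quadratic linear Nakayama algebra.
In this case, $A$ has finite global dimension if and only if $R$ is a division algebra.
\end{theorem}

\begin{proof}
Suppose $\tilt A=\Ttilt A$.
The minimum of $\tilt A$ is $\DD A$, so $T_\h(b)=\DD(Ae_b)$ for every $b$.
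Thus $\DD R_b\cong R_b$ by Theorem~\ref{thm:T}(4), and $R_b$ is self-injective.
The submodule $\Delta(b)$ of $\DD(Ae_b)$ is supported on vertices which are both $\le b$ and $\ge b$, hence only at $b$.
Therefore $P(m)$ is an extension of a module supported at $m$ by $L_{c(m)}$.
By induction, $\supp P(m)$ consists of $m$ and the vertices climbing $m$, and every $b<m$ satisfies $b\le c(m)$.
So each vertex has at most one lower cover in $(\Lambda,\le)$.
Applying this to $A^{\mathrm{op}}$, we see that it has at most one upper cover.
Since $A$ is connected, we may write $\Lambda=\{1<\dots<n\}$, and $c(m)=m-1$.

Put $y_m=y_{m-1,m}$. By (L1) and (L2), $e_mAe_{m-1}=y_mR_{m-1}=R_my_m$, and this is a free right $R_{m-1}$-module of rank one.
By the same statement for $A^{\mathrm{op}}$, it is a free left $R_m$-module of rank one.
Hence $ry_m=y_m\varphi_m(r)$ defines an algebra isomorphism $\varphi_m\colon R_m\to R_{m-1}$.
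We use these isomorphisms to identify all $R_m$ with one algebra $R$.
For $b<m$, we have $e_mAe_b=y_m\cdots y_{b+1}R$. This is free of rank one if $b\up m$, and zero otherwise.
By (S2) and Lemma~\ref{lem:basic}(1), $b\up m$ holds if and only if no nodal vertex lies strictly between $b$ and $m$.
Thus $A\cong R\otimes_kN$, where $N$ has the relations $y_{x+1}y_x=0$ for the nodal vertices $x$.

Conversely, let $A=R\otimes_kN$, where $N$ has quiver $n\to\dots\to1$ and its relations have their middle vertices in a set $Z$.
For $b<n$, let $h(b)$ be the smallest element of $Z\cup\{n\}$ larger than $b$, and put $h(n)=n$.
The sequences $(b,b+1,\dots,h(b))$ form a ladder system $\h$ whose set of nodal vertices is $Z$.
Since $R$ is self-injective, $T_\h\cong\DD A$, and (b) holds.

For $\s\subseteq\h$, each $\supp T(b)$ is an interval containing $b$, with upper end $\tau(b)$.
If $b<b'$ and $b'\in\supp T(b)$, then $b\up b'$, and so $b\notin\supp T(b')$. Hence there is no cycle of length two.
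Suppose that there is a longer cycle, and take a shortest one.
Let $v$ be its least vertex, with neighbours $u\ne w$ such that $v\in\supp T(u)$ and $w\in\supp T(v)$.
If $w<u$, then $w\in\supp T(u)$. If $u<w$, then $u\in\supp T(v)$.
Either case gives a shorter cycle. Thus (a) holds, and Theorem~\ref{thm:main} applies.

Finally, if $R$ is a division algebra, then $A$ is a triangular matrix algebra with division algebras on the diagonal, so it has finite global dimension.
Conversely, $R$ is isomorphic to a corner of $A$ at a sink, and a self-injective local algebra of finite global dimension is a division algebra.
\end{proof}

Condition (a) of Theorem~\ref{thm:main} refers to all subsystems of $\h$. By Proposition~\ref{prop:auto}, only those with nodal vertices have to be examined, but there can be exponentially many of these.

\begin{question}
Can condition (a) be replaced by the acyclicity of a single graph constructed from $\h$ and the supports of the modules $P(m)$ and $P(m)/K(m,c)$?
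\end{question}

\end{document}
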